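\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbf{B}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\ib}{\mathbf{i}}
\newcommand{\bL}{\mathfrak{l}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Span}{\operatorname{span}}

\title{Dual perfect graphs and symmetric exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the uniqueness theorem for dual perfect graphs
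due to Kahng, Kang, Kashiwara and Suh. Suppose that two dual perfect bases
have the same highest elements modulo the images of the operators $f_i$.
We show that for each element $b$ of the first basis there is exactly one
element $b'$ of the second such that each of $b$, $b'$ occurs in the
expansion of the other, and that $b\mapsto b'$ is a crystal isomorphism.
We also show by an example that the hypothesis on highest elements cannot
be omitted.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite[Theorem 5.37]{BK}, Berenstein and Kazhdan proved that two
\emph{perfect bases} with the same highest weight vectors carry isomorphic
crystals. Kang, Oh and Park obtained the corresponding results for
generalized Kac-Moody algebras and applied them to
Khovanov-Lauda-Rouquier algebras \cite{KOP1,KOP2}.

With projective modules over these algebras in view, Kahng, Kang, Kashiwara
and Suh defined \emph{dual perfect bases}. Their main theorem
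\cite[Theorem 6.1]{KKKS} says that the crystal of such a basis of a space
$V$ is determined by the images of its highest elements in
$V/\sum_i f_iV$. Fan, Han, Kang and Kim later proved a version for quantum
Borcherds-Bozec algebras \cite[Theorem 6.1]{FHKK}.

The proofs known to us follow a common plan. One fixes a sequence $\ib$ of
indices and compares basis vectors lexicographically by their string data
along $\ib$. One then matches the two bases level by level. Finally, one
shows that the matching is independent of $\ib$. The most economical version
we know is Baumann's \cite[\S2.4]{Ba}, for bases of canonical type of
$U(\mathfrak n)$. He proves that the transition matrix is unitriangular for
each $\ib$, and that two unitriangular arrangements of a finite matrix have
the same diagonal.

In this paper, we replace these three steps by a direct definition of the
matching. Call elements of two bases \emph{partners} if each occurs in the
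expansion of the other. Partners exist for any two bases of any vector space,
because the transition matrices are mutually inverse. For dual perfect bases,
one application of $f_i$ shows that the crystal operator $\e_i$ takes partners
to partners. A highest element has only one partner, so the same holds for
every element, and the theorem follows. No sequence is chosen and no ordering
of the bases is needed. The field and the index set are arbitrary, and the
weight spaces may be infinite-dimensional.

Two ingredients come from earlier work. The existence of partners is the
linear case of the symmetric exchange property of bases \cite{Bru}; the
identity behind it is also familiar from the relative gain array \cite{Bri}.
The computation in Lemma~\ref{lem:partner}\,(iii) is a one-step form of the
one in \cite[Proposition 2.3]{Ba}; see also \cite[\S2.5]{Ba}. What appears to
be new is the use of symmetric exchange to define the isomorphism.

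Section~\ref{sec:def} contains the definitions. In Section~\ref{sec:prop} we
prove the two facts about a single basis that we need, which are contained in
\cite[Lemma 4.4, Proposition 5.1]{KKKS}. The theorem is proved in
Section~\ref{sec:unique}, with no appeal to any outside result.

\section{Dual perfect bases}\label{sec:def}

We begin with the definitions of \cite{KKKS}. Let $\kk$ be a field. We work
with a Borcherds-Cartan datum with index set $I$, weight lattice $P$, linearly
independent simple roots $\alpha_i\in P$ and simple coroots $h_i$. Put
$Q^+=\sum_{i\in I}\Z_{\ge0}\alpha_i$.

Let $V=\bigoplus_{\mu\in P}V_\mu$ be a graded $\kk$-vector space whose weights
lie in a finite union of sets $\lambda-Q^+$ $(\lambda\in P)$. Let $f_i$
$(i\in I)$ be linear operators on $V$ with $f_iV_\mu\subset V_{\mu-\alpha_i}$.

An element of $Q^+$ is a sum of two elements of $Q^+$ in only finitely many
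ways. Hence the number $d(\mu)$ of weights of $V$ in $\mu+Q^+$ is finite.
Note that $d(\mu+\alpha_i)<d(\mu)$ if $\mu$ is a weight of $V$, and that
\begin{equation}\label{eq:vanish}
(f_i^nV)_\mu=f_i^nV_{\mu+n\alpha_i}=0\quad\text{for $n\gg0$.}
\end{equation}
For $v\ne0$ we may therefore put $\ell_i(v)=\max\{n\ge0\mid v\in f_i^nV\}$.

\begin{defn}
A \emph{dual perfect basis} of $V$ is a basis $\B$ of weight vectors, equipped
with maps $\f_i\colon\B\to\B\sqcup\{0\}$ $(i\in I)$, such that
\begin{enumerate}[(a)]
\item for each $b\in\B$, there is $c\in\kk^\times$ with
$f_ib-c\,\f_ib\in f_i^{\ell_i(b)+2}V$,
\item $\f_i$ is injective on $\{b\in\B\mid\f_ib\ne0\}$.
\end{enumerate}
\end{defn}

Once $i$ is fixed, we write $c_b$ for the scalar in (a). Thus
\begin{equation}\label{eq:lead}
f_ib\equiv c_b\,\f_ib \pmod{f_i^{n+2}V}\qquad\text{for all $b\in\B\cap f_i^nV$.}
\end{equation}

For $b\in\B$, put $\e_ib=a$ if $b=\f_ia$ with $a\in\B$, and $\e_ib=0$ if there
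is no such $a$. We agree that $\e_i0=\f_i0=0$. Let $\varepsilon_i(b)$ be
$\ell_i(b)$ for real $i$ and $0$ for imaginary $i$, and let
$\varphi_i(b)=\varepsilon_i(b)+\langle h_i,\wt(b)\rangle$. The set $\B$ with
these maps is the \emph{dual perfect graph}. A \emph{crystal isomorphism}
between two such graphs is a bijection, extended by $0\mapsto0$, that
preserves $\wt,\varepsilon_i,\varphi_i$ and commutes with all $\e_i,\f_i$.

Finally, the \emph{highest elements} of $\B$ are those of
\[
\B_H=\{b\in\B\mid \ell_i(b)=0\text{ for all }i\in I\},
\]
and $p_H$ denotes the projection $V\to V/\sum_{i\in I}f_iV$.

\section{Properties of a single basis}\label{sec:prop}

Throughout this section, $\B$ is a dual perfect basis of $V$.

\begin{lem}\label{lem:span}
Let $i\in I$ and $n\ge0$.
\begin{enumerate}[{\rm(i)}]
\item For every subset $S\subset\B$, we have
\[
f_i^n\Span(S)+f_i^{n+1}V=\Span(\f_i^nS)+f_i^{n+1}V.
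\]
\item We have $f_i^nV=\Span(\f_i^n\B)$. In particular,
$\ell_i(b)=\max\{m\mid\e_i^mb\ne0\}$ for $b\in\B$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The case $n=0$ is trivial. If the equality holds for $n$, then
$\f_i^nS\subset f_i^nV$. Applying $f_i$ to both sides and using
\eqref{eq:lead} on the right, we get the equality for $n+1$.

(ii) For $S=\B$, part (i) reads $f_i^nV=\Span(\f_i^n\B)+f_i^{n+1}V$. The
spaces $\Span(\f_i^n\B)$ decrease with $n$, so iteration gives
$f_i^nV=\Span(\f_i^n\B)+f_i^NV$ for every $N>n$. All three spaces are graded,
and we conclude weight by weight from \eqref{eq:vanish}.
\end{proof}

Thus $\e_ib\neq0$ exactly when $\ell_i(b)>0$. In that case
$\ell_i(\e_ib)=\ell_i(b)-1$, and comparing weights in \eqref{eq:lead} for
$\e_ib$ gives $\wt(\e_ib)=\wt(b)+\alpha_i$.

The rest of this section plays no part in constructing the isomorphism. It
concerns two invariants that appear in the last assertion of
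\cite[Theorem 6.1]{KKKS}.

Let $\ib=(i_k)_{k\ge1}$ be a sequence in $I$. (In \cite{KKKS} each index is
required to appear infinitely often; we do not need this.) For $b\in\B$, put
\[
b_0=b,\qquad s_k=\ell_{i_k}(b_{k-1}),\qquad b_k=\e_{i_k}^{s_k}b_{k-1},
\qquad s(\ib,b)=(s_k)_{k\ge1}.
\]
Since $d(\wt(b_k))$ drops whenever $s_k>0$, almost all $s_k$ vanish. We write
$\e_\ib^\tp b$ for the eventual value of $b_k$. For a sequence
$\bL=(l_k)_{k\ge1}$ in $\Z_{\ge0}$ with $l_k=0$ for $k>m$, put
\[
V^{\ge\bL,\ib}=\sum_{k=1}^m f_{i_1}^{l_1}\cdots f_{i_{k-1}}^{l_{k-1}}
f_{i_k}^{l_k+1}V+f_{i_1}^{l_1}\cdots f_{i_m}^{l_m}V.
\]
Increasing $m$ does not change this space. By definition, $\LL(\ib,b)$ is the
largest $\bL$, for the lexicographic order $\preceq$, such that
$b\in V^{\ge\bL,\ib}$.

\begin{prop}\label{prop:L}
The space $V^{\ge\bL,\ib}$ is spanned by
$\{b\in\B\mid\bL\preceq s(\ib,b)\}$. Hence $\LL(\ib,b)$ exists and equals
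$s(\ib,b)$.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $\ib=(i,\ib')$
and $\bL=(n,\bL')$, and put $S=\{a\in\B\mid\bL'\preceq s(\ib',a)\}$. The
induction hypothesis and Lemma~\ref{lem:span} give
\[
V^{\ge\bL,\ib}=f_i^{n+1}V+f_i^nV^{\ge\bL',\ib'}
=\Span(\f_i^{n+1}\B\cup\f_i^nS).
\]
An element $b\in\B$ lies in this union if and only if either $\ell_i(b)>n$, or
$\ell_i(b)=n$ and $\e_i^nb\in S$. This says precisely that
$\bL\preceq s(\ib,b)$.
\end{proof}

\section{Uniqueness of dual perfect graphs}\label{sec:unique}

We now compare two dual perfect bases $\B$ and $\B'$ of $V$. We treat them as
disjoint sets and use the symbols $\e_i,\f_i$ for both. An element of a basis
\emph{occurs} in a vector $v$ if it has a nonzero coefficient when $v$ is
expanded in that basis. By Lemma~\ref{lem:span}\,(ii), for either basis,
\begin{equation}\label{eq:occur}
\text{an element that occurs in a vector of $f_i^nV$ lies in $f_i^nV$.}
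\end{equation}

\begin{defn}
Elements $b\in\B$ and $b'\in\B'$ are \emph{partners} if $b'$ occurs in $b$ and
$b$ occurs in $b'$.
\end{defn}

\begin{lem}\label{lem:partner}\hfill
\begin{enumerate}[{\rm(i)}]
\item Every element of $\B$ or $\B'$ has a partner.
\item If $b,b'$ are partners, then $\wt(b)=\wt(b')$ and
$\ell_i(b)=\ell_i(b')$ for all $i$.
\item If $b,b'$ are partners and $\ell_i(b)>0$, then $\e_ib,\e_ib'$ are
partners.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $b\in\B$. Write it as a finite sum $b=\sum_{x\in\B'}t_xx$, and let
$u_x$ be the coefficient of $b$ in $x$. Taking the coefficient of $b$ on both
sides gives $1=\sum_xt_xu_x$. So $t_xu_x\ne0$ for some $x$, which is a partner
of $b$. The same argument applies to $\B'$.

(ii) The weights agree because both bases consist of weight vectors. The
second equality follows by applying \eqref{eq:occur} in both directions.

(iii) Put $a=\e_ib$ and $n=\ell_i(a)$, so that $\ell_i(b')=\ell_i(b)=n+1$.
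Write $a=\sum_xt_xx$, where $x$ runs over the elements of $\B'$ that occur in
$a$. They lie in $f_i^nV$ by \eqref{eq:occur}. Applying $f_i$ and using
\eqref{eq:lead} for both bases, we obtain
\[
c_a\,b\equiv\sum_x t_xc_x\,\f_ix\pmod{f_i^{n+2}V}.
\]
Now $b'$ occurs in $b$, but by \eqref{eq:occur} it occurs in no vector of
$f_i^{n+2}V$. Hence $b'=\f_ix$ for one of these $x$. In other words, $\e_ib'$
occurs in $\e_ib$. By symmetry, $\e_ib$ occurs in $\e_ib'$.
\end{proof}

The following is \cite[Theorem 6.1]{KKKS}, together with a description of the
isomorphism.

\begin{thm}\label{thm:main}
Let $\B$ and $\B'$ be dual perfect bases of $V$ with $p_H(\B_H)=p_H(\B'_H)$.
Then every $b\in\B$ has a unique partner $\psi(b)\in\B'$, and the following
statements hold.
\begin{enumerate}[{\rm(i)}]
\item The map $\psi\colon\B\to\B'$ is a crystal isomorphism, and
$p_H(\psi(b))=p_H(b)$ for $b\in\B_H$.
\item For every $b\in\B$ and every sequence $\ib$ in $I$, we have
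$\LL(\ib,b)=\LL(\ib,\psi(b))$. If each index appears infinitely often in
$\ib$, then
\[
p_H(\e_\ib^\tp b)=p_H(\e_\ib^\tp\psi(b))\in p_H(\B_H).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Partners exist by Lemma~\ref{lem:partner}\,(i). We prove their uniqueness by
induction on $d(\wt(b))$.

Suppose that $b\in\B_H$, and choose $x\in\B'_H$ with $b-x\in\sum_if_iV$. A
partner $b'$ of $b$ satisfies $\ell_i(b')=0$ for all $i$, so by
\eqref{eq:occur} it does not occur in $b-x$. Since it occurs in $b$, it occurs
in $x$. Thus $b'=x$, and $p_H(b')=p_H(b)$.

Suppose that $b\notin\B_H$, and choose $i$ with $\ell_i(b)>0$. By
Lemma~\ref{lem:partner}\,(iii), $\e_i$ maps the partners of $b$ to partners of
$\e_ib$. It does so injectively, with left inverse $\f_i$. By induction
$\e_ib$ has only one partner, and hence so does $b$.

The hypothesis is symmetric in $\B$ and $\B'$, so each element of $\B'$ also
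has a unique partner. Therefore $\psi$ is a bijection. By
Lemma~\ref{lem:partner}, it preserves $\wt$ and $\ell_i$, hence
$\varepsilon_i$ and $\varphi_i$, and it commutes with $\e_i$. It then commutes
with the partial inverse $\f_i$ of $\e_i$. This proves (i).

It follows that $s(\ib,\psi(b))=s(\ib,b)$ and
$\e_\ib^\tp\psi(b)=\psi(\e_\ib^\tp b)$. The first equality and
Proposition~\ref{prop:L} give the assertion on $\LL$. Finally,
$\ell_{i_k}(\e_\ib^\tp b)=0$ for $k\gg0$. If each index appears infinitely
often, this means $\e_\ib^\tp b\in\B_H$, and the last assertion follows
from (i).
\end{proof}

\begin{cor}
Let $U_q(\g)$ be the quantum generalized Kac-Moody algebra of our datum. Let
$V$ be its negative half $U_q^-(\g)$ or an irreducible highest weight module
$V_q(\lambda)$ with $\lambda$ dominant integral. Then any two dual perfect
graphs of $V$ are isomorphic.
\end{cor}

\begin{proof}
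The highest weight space of $V$ is a line, and $\sum_if_iV$ is the sum of the
other weight spaces. By Lemma~\ref{lem:span}\,(ii), this sum is spanned by
$\B\setminus\B_H$, so $\B_H$ consists of one vector on that line. The same
holds for $\B'$. Multiplying all of $\B'$ by a nonzero scalar does not change
its graph, so we may assume $\B_H=\B'_H$ and apply Theorem~\ref{thm:main}.
\end{proof}

The lower global bases of $U_q^-(\g)$ and $V_q(\lambda)$ are dual perfect,
with graphs $B(\infty)$ and $B(\lambda)$ \cite[\S4]{KKKS}. This identifies the
common graph, as in \cite[Corollary 6.2]{KKKS}.

\begin{rem}
For general $V$, the hypothesis $p_H(\B_H)=p_H(\B'_H)$ cannot be omitted. Let
$I=\{1,2,3\}$ and $\operatorname{char}\kk\ne2$. Place a copy of
$\kk u\oplus\kk v$ at each of the six weights $-\alpha_i$ and
$-\alpha_i-\alpha_j$ $(i\ne j)$. For $i\ne j$, let
$f_j\colon V_{-\alpha_i}\to V_{-\alpha_i-\alpha_j}$ be the identity, except
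that it interchanges $u$ and $v$ when $(i,j)=(1,2)$. Let $f_j$ vanish on the
other weight spaces.

The copies of $u,v$ form one basis, and the copies of $u+v,u-v$ form another.
Both are dual perfect, since $f_j$ sends the basis vectors that it does not
kill to distinct basis vectors, up to sign. Ignoring orientations, the first
graph is a cycle of length $12$ and the second is a disjoint union of two
hexagons.
\end{rem}

\end{document}
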